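\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ol}{\overline}
\newcommand{\prt}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Vanishing viscosity without separation]{On the vanishing viscosity limit in the absence of separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the Navier-Stokes equations with viscosity $\nu$ and no-slip boundary conditions in a smooth, bounded, simply connected planar domain, and let $\ol u$ be the corresponding smooth Euler flow. We show that if there is no back-flow at the wall, in the sense that the vorticity on the boundary keeps one sign, then $u \to \ol u$ in $L^\infty([0,T];L^2)$ at a logarithmic rate. No bound on the size of the velocity, the vorticity, or the pressure is assumed. For uniformly bounded flows we show that convergence holds if and only if the part of the wall stress directed against $\ol u$ vanishes in measure, and that convergence can fail only if the number of separation points is at least of order $1/\nu$. We also show that bounded variation of the pressure along the wall is enough to give Prandtl's rate, $\nu^{1/4}$.
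\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\noindent Whether viscous flows that adhere to a smooth wall converge in the energy norm to the inviscid flow as the viscosity $\nu$ tends to zero is not known, even in a disk. Convergence has been proved for certain symmetric flows, and for a short time when the data are analytic at least near the wall \cite{SC,Mae,KVW}. The physical expectation goes back to Prandtl \cite{Pr}: the inviscid description should be valid as long as the boundary layer stays attached, and should break down only through separation, whose signature is a reversal of the flow at the wall. Computations that suggest a failure of convergence do display violent separation \cite{NFS}; see also \cite{CB}.

The known conditions for convergence are of a different nature. Kato \cite{Kato} proved that convergence is equivalent to the vanishing of the dissipation in a strip of width proportional to $\nu$. It is enough to consider the tangential derivatives in a slightly wider strip \cite{Wang}, the vorticity alone \cite{K07}, or the stress on the wall \cite{BT,K17}. In the disk, Kelliher \cite{K09} showed that only the modes with frequencies near $1/\nu$ matter. Each of these conditions asks that some quantity be small which is expected to be of order one if convergence fails. None of them says that an attached flow must converge.

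The closest result is that of Constantin, Kukavica, and Vicol \cite{CKV}, who showed that a one-sided bound on the vorticity suffices. The side they control is the one that enters the energy inequality, namely the stress exerted \emph{in the direction} of the Euler flow. This is all of the stress in an attached layer. Oleinik's monotonicity condition \cite{OS}, which expresses attachment, bounds the opposite side, and so gives no information in the energy inequality. Nor does monotonicity lead to convergence by way of Prandtl's expansion: monotone layers can be unstable \cite{GGN}, and their known stability requires Gevrey regularity \cite{GMM}.

We prove that in two dimensions Prandtl's expectation is nonetheless correct. If the vorticity on the wall keeps one sign then the vanishing viscosity limit holds (Theorem~\ref{T:NoBackFlow}). For an Euler flow that changes direction along the wall, Oleinik's condition in a strip suffices (Theorem~\ref{T:Layer}). If the velocities are uniformly bounded, then the limit holds exactly when the reversed wall stress vanishes, and it holds whenever the number of separation points is of order less than $1/\nu$, however strong the separation (Theorem~\ref{T:Bounded}). Earlier results for bounded velocities require in addition a form of equicontinuity at the wall \cite{CEIV,DN}.

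The mechanism is as follows. The no-slip condition makes the vorticity orthogonal to every harmonic function \cite{QV}. Hence its positive and negative parts have the same balayage (Poisson average) on the wall, and a bound on either part controls both. The symmetrization of Delort and Schochet \cite{Del,Sch}, used near a boundary in \cite{LNX}, turns out to bound the flux of momentum toward the wall by exactly this balayage. Spreading Kato's corrector over all scales between $\nu$ and a much larger width then gains a logarithm.

Our last result concerns the other hypothesis of boundary layer theory, that the pressure is impressed on the layer from outside. Temam and Wang \cite{TW} proved convergence, at a rate slower than Prandtl's, under subcritical bounds on the pressure at the wall. We show that it suffices for the total variation of the wall pressure to be of order less than $1/\nu$, and that bounded variation gives the optimal rate (Theorem~\ref{T:Pressure}).

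These theorems do not decide whether the limit holds for all smooth data. Their hypotheses concern the viscous solution, and we do not verify them for general data.

We write $\norm{\cdot}$ for the norm in $L^2(\Omega)$, $a_\pm=\max(\pm a,0)$, and $(a,b)^\perp=(-b,a)$. Constants $C$ may change from line to line and never depend on $\nu$.

\section{Definitions and conditions for convergence}\label{S:Defs}

\noindent Let $\Omega\subset\mathbb R^2$ be bounded and simply connected, with $C^\infty$ boundary $\Gamma$, outward normal $n$, and tangent $\tau=n^\perp$. Let $d$ be the distance to $\Gamma$ and $s$ the arc length coordinate of the nearest boundary point. We fix $\delta_0<\min(1,\abs\Gamma/4)$ so that $(s,d)$ are smooth coordinates for $d\le2\delta_0$, and we extend functions on $\Gamma$ to be independent of $d$. For $\delta\le\delta_0$ put
\[
\Gamma_\delta=\{0<d<\delta\},\qquad Q_\delta(s_0)=\{\abs{s-s_0}<\delta,\ 0<d<\delta\}.
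\]
Let $H$ be the space of divergence-free fields in $L^2(\Omega)$ tangent to $\Gamma$.

Fix $T>0$ and $f\in C^\infty([0,T]\times\ol\Omega)$. Let $\ol u\in C^\infty([0,T]\times\ol\Omega)$ solve
\[
(E)\qquad \prt_t\ol u+\ol u\cdot\grad\ol u+\grad\ol p=f,\quad \dv\ol u=0,\quad \ol u\cdot n|_\Gamma=0,\quad \ol u(0)=\ol u^0,
\]
and let $U=\ol u\cdot\tau|_\Gamma$ be its slip velocity. For $0<\nu\le1$ let $u$ be the weak solution of
\[
(NS)\qquad \prt_tu+u\cdot\grad u+\grad p=\nu\Delta u+f,\quad \dv u=0,\quad u|_\Gamma=0,\quad u(0)=u^0_\nu,
\]
where $u^0_\nu\in H$ and $u^0_\nu\to\ol u^0$ in $L^2$. The choice $u_\nu^0=\ol u^0$ is allowed. It is classical (see \cite{Temam}) that $u$ is unique, lies in $C([0,T];H)$, is smooth on $(0,T]\times\ol\Omega$, and satisfies the energy equality. In particular,
\begin{equation}\label{e:Energy}
\sup_{[0,T]}\norm u^2+\nu\int_0^T\norm{\grad u}^2\,dt\le C.
\end{equation}
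We write $u=\grad^\perp\psi$ with $\psi=0$ on $\Gamma$, and $\omega=\curl u=\Delta\psi$. For $t>0$ we have $\norm\omega=\norm{\grad u}$ and, on $\Gamma$,
\begin{equation}\label{e:Wall}
\prt_nu=\omega\tau,\qquad \nu\,\prt_n\omega=\prt_sp-f\cdot\tau.
\end{equation}
Thus the fluid next to the wall moves with the Euler flow where $U\omega<0$, and against it where $U\omega>0$.

\begin{definition}
The \emph{vanishing viscosity limit holds} if $u\to\ol u$ in $L^\infty([0,T];L^2(\Omega))$ as $\nu\to0$. We call $(U\omega)_+$ the \emph{reversed vorticity}. The zeros of $\omega(t,\cdot)$ on $\Gamma$ are the \emph{separation points} (they include the points of attachment), and $N_\nu(t)\le\infty$ is their number.
\end{definition}

We measure convergence by
\[
\cE=\sup_{[0,T]}\norm{u-\ol u}^2+\nu\int_0^T\norm{\grad u}^2\,dt.
\]

\begin{theorem}[Kato \cite{Kato}]\label{T:Kato}
The vanishing viscosity limit holds if and only if $\cE\to0$.
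\end{theorem}

Our first result assumes nothing beyond a sign.

\begin{theorem}\label{T:NoBackFlow}
Suppose that for some constant $K$ and all small $\nu$,
\begin{equation}\label{e:OneSided}
\omega\le K\log(1/\nu)\quad\text{on }(0,T]\times\Gamma,
\end{equation}
and that $\curl u_\nu^0\le K\log(1/\nu)$ as a distribution in $\Omega$. Then the vanishing viscosity limit holds, and for small $\nu$,
\[
\cE\le C\norm{u^0_\nu-\ol u^0}^2+\frac{C}{\log(1/\nu)}.
\]
The same is true if $-\omega$ and $-\curl u_\nu^0$ satisfy these bounds instead.
\end{theorem}

When $u^0_\nu=\ol u^0$ the condition on the initial data is automatic. So in that case the limit holds as soon as the wall stress does not change sign.

Theorem~\ref{T:NoBackFlow} concerns flows that circulate in one direction along the wall. The next two theorems apply to any Euler flow.

\begin{theorem}\label{T:Layer}
The vanishing viscosity limit holds if and only if there is a function $\delta=\delta(\nu)\le\delta_0$ with $\delta/\nu\to\infty$ such that
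\begin{equation}\label{e:LayerCond}
\int_0^T\Big(\frac1\delta\norm u_{L^2(\Gamma_\delta)}^2+\delta\norm{(U\omega)_+}^2_{L^2(\Gamma_\delta)}\Big)dt=o\big(\log(\delta/\nu)\big).
\end{equation}
In particular, the limit holds if $U\omega\le K$ in a fixed strip along $\Gamma$.
\end{theorem}

The left side of \eqref{e:LayerCond} need not be small; it may even diverge.

\begin{theorem}\label{T:Bounded}
Assume that $\abs u\le A$ on $(0,T]\times\Omega$, with $A$ independent of $\nu$.
\begin{itemize}
\item[(i)] The vanishing viscosity limit holds if and only if $\nu(U\omega)_+\to0$ in measure on $(0,T)\times\Gamma$.
\item[(ii)] The vanishing viscosity limit holds if $\nu N_\nu\to0$ in measure on $(0,T)$.
\end{itemize}
\end{theorem}

Thus if the limit fails for bounded flows, there are $c>0$ and a sequence $\nu\to0$ along which $N_\nu(t)\ge c/\nu$ for a set of times of measure at least $c$.

\begin{theorem}\label{T:Pressure}
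Let $P_\nu=\int_0^T\int_\Gamma\abs{\prt_sp}\,ds\,dt$. Then
\[
\cE\le C\norm{u^0_\nu-\ol u^0}^2+C\sqrt{\nu(1+P_\nu)}.
\]
In particular, the vanishing viscosity limit holds if $\nu P_\nu\to0$. If $P_\nu$ is bounded and $u_\nu^0=\ol u^0$, then $\norm{u-\ol u}\le C\nu^{1/4}$ on $[0,T]$.
\end{theorem}

\begin{remark}\label{R:Sharp}
For bounded $P_\nu$ this bound on $\cE$ is optimal whenever $U\not\equiv0$. Indeed, the trace inequality $\norm w_{L^2(\Gamma)}^2\le C\norm w\norm w_{H^1}$, applied to $w=u-\ol u$, gives $\int_0^T\int_\Gamma U^2\le C\cE^{1/2}(1+\cE/\nu)^{1/2}$. Hence $\cE\ge c\sqrt\nu$.
\end{remark}

\section{The drag on the boundary}\label{S:Drag}

\noindent This section recasts Kato's argument in the form that we need. Let $V\in C^\infty([0,T]\times\Gamma)$, and let $z$ be a smooth divergence-free field on $[0,T]\times\ol\Omega$ that equals $V\tau$ on $\Gamma$. Multiplying $(NS)$ by $z$ and using \eqref{e:Wall} gives
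\begin{equation}\label{e:Drag}
\begin{split}
F_V(t):={}&-\nu\int_0^t\!\int_\Gamma\omega V\\
={}&-\Big[\int_\Omega u\cdot z\Big]_0^t+\int_0^t\!\int_\Omega\big(u\cdot\prt_tz+f\cdot z+u\otimes u:\grad z-\nu\grad u:\grad z\big).
\end{split}
\end{equation}
The integral defining $F_V$ is improper at time zero, and \eqref{e:Drag} shows that it converges.

Take $z=\ol u$, and combine \eqref{e:Drag} with the energy equalities for $u$ and $\ol u$. With $w=u-\ol u$ we obtain
\[
\tfrac12\norm{w(t)}^2+\nu\int_0^t\norm{\grad u}^2=\tfrac12\norm{w(0)}^2+\int_0^t\!\int_\Omega\big(\nu\grad u-w\otimes w\big):\grad\ol u+F_U(t),
\]
and therefore
\begin{equation}\label{e:Relative}
\norm{w(t)}^2+\nu\int_0^t\norm{\grad u}^2\le\norm{w(0)}^2+C\nu+C\int_0^t\norm w^2+2F_U(t).
\end{equation}

To estimate $F_V$ we use correctors with a logarithmic profile. Fix a smooth $\gamma\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Given $a>0$ and $L\ge1$ with $h:=ae^L\le\delta_0$, put
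\begin{equation}\label{e:Corrector}
g(d)=d\,\gamma\Big(\frac{\log(d/a)}L\Big),\qquad z_V=-\grad^\perp\big(Vg(d)\big)=Vg'\tau-g\grad^\perp V.
\end{equation}
Then $z_V$ is divergence-free, equals $V\tau$ on $\Gamma$, and vanishes for $d\ge h$. Also,
\begin{equation}\label{e:Profile}
0\le g\le d,\qquad\abs{g'}\le C,\qquad\abs{g''}\le\frac C{Ld}\,1_{\{a<d<h\}}.
\end{equation}
The case $L=1$ is Kato's corrector. It allows us to discard the stagnation points of $\ol u$ and the two ends of the time interval.

\begin{lemma}\label{L:Reduce}
Let $O=\{(t,x)\in(0,T)\times\Gamma: U(t,x)\ne0\}$. If $\sup_t\abs{F_V(t)}\to0$ for every $V\in C^\infty_c(O)$, then the vanishing viscosity limit holds.
\end{lemma}
\begin{proof}
Let $V$ be any smooth function and use $z_V$ with $L=1$ and $a=\eps\nu$. Then $\abs{\grad z_V}\le C\abs V/(\eps\nu)+C_V$ on $\Gamma_h$, and $\norm u_{L^2(\Gamma_h)}\le Ch\norm{\grad u}$. By \eqref{e:Energy}, the last two terms of \eqref{e:Drag} are at most $C\eps\norm V_{L^\infty}+o(1)$ and $C\eps^{-1/2}\norm V_{L^2}+o(1)$ as $\nu\to0$. The remaining terms are $O(\nu^{1/2})$. Optimizing in $\eps$,
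\[
\limsup_{\nu\to0}\,\sup_t\abs{F_V(t)}\le C\norm V_{L^\infty}^{1/3}\norm V_{L^2}^{2/3},
\]
with $C$ independent of $V$. Apply this to $(1-\chi_k)U$, where $\chi_k\in C_c^\infty(O)$, $0\le\chi_k\le1$, and $\chi_k\to1$ pointwise on $O$. Since $F_V$ is linear in $V$, we get $\sup_t\abs{F_U}\to0$. The lemma follows from \eqref{e:Relative} and Gronwall's inequality.
\end{proof}

\section{Vorticity of one sign near a no-slip wall}\label{S:Balayage}

\noindent Let $X$ be a conformal map of $\Omega$ onto the unit disk. It is a smooth diffeomorphism of the closures, and $\rho=1-\abs X^2$ is a smooth positive multiple of $d$ near $\Gamma$. Writing $X=X(x)$ and $Y=X(y)$ as complex numbers, the Green's function of $-\Delta$ is
\begin{equation}\label{e:Green}
G(x,y)=\frac1{4\pi}\log(1+q),\qquad q=\frac{\rho(x)\rho(y)}{\abs{X-Y}^2},\qquad 1+q=\frac{\abs{1-X\ol Y}^2}{\abs{X-Y}^2}.
\end{equation}
The \emph{balayage} of a function $\mu$ on $\Omega$ is the function on the unit circle $S^1$ given by
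\[
\cB\mu(\zeta)=\int_\Omega P(X(x),\zeta)\,\mu(x)\,dx,\qquad P(X,\zeta)=\frac{1-\abs X^2}{\abs{\zeta-X}^2}.
\]

\begin{lemma}\label{L:Balayage}
\textup{(a)} If $\mu$ vanishes outside $\Gamma_\delta$, then $\norm{\cB\mu}_{L^2(S^1)}\le C\delta^{1/2}\norm\mu$.

\textup{(b)} If $\phi\in C^\infty(\ol\Omega)$ and $\phi=\prt_n\phi=0$ on $\Gamma$, then
\[
\cB\abs{\Delta\phi}=2\cB(\Delta\phi)_+=2\cB(\Delta\phi)_-.
\]
\end{lemma}
\begin{proof}
For smooth $k$ on $S^1$ with harmonic extension $\tilde k$ we have $\int_{S^1}k\,\cB\mu=2\pi\int_\Omega\mu\,\tilde k\circ X$. The $L^2$ norm of $\tilde k$ on each circle $\abs X=r$ is at most $\norm k_{L^2(S^1)}$, which gives (a). For $\mu=\Delta\phi$ the last integral vanishes by Green's identity. So $\cB\Delta\phi=0$, which gives (b).
\end{proof}

The next lemma is the main point. It bounds the nonlinear term by the balayage of \emph{either} sign of the vorticity.

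\begin{lemma}\label{L:Flux}
Let $z\in C^\infty(\ol\Omega)$ be divergence-free, tangent to $\Gamma$, and zero for $d\ge\delta_0$, and suppose that
\[
d\abs z+d\abs{\grad z}+\abs{z\cdot\grad d}\le\eps.
\]
If $\phi$ is as in Lemma~\ref{L:Balayage}(b) and $v=\grad^\perp\phi$, then for either choice of sign,
\[
\Big|\int_\Omega v\otimes v:\grad z\Big|\le C\eps\,\norm{\cB(\Delta\phi)_\pm}^2_{L^2(S^1)}.
\]
\end{lemma}
\begin{proof}
Let $\mu=\Delta\phi$. We have $v\cdot\grad v=\grad\abs v^2/2-\mu\grad\phi$ and $\phi(x)=-\int G(x,y)\mu(y)\,dy$. Integrating by parts and symmetrizing,
\[
\int_\Omega v\otimes v:\grad z=\int_\Omega\mu\,z\cdot\grad\phi=-\frac12\iint J(x,y)\mu(x)\mu(y)\,dx\,dy,
\]
where $J=z(x)\cdot\grad_xG+z(y)\cdot\grad_yG$. Let $Z(X(x))=DX(x)z(x)$. By \eqref{e:Green},
\[
J=\frac1{4\pi}\,\frac{\rho(x)\rho(y)}{\abs{1-X\ol Y}^2}\Big[\frac{z\cdot\grad\rho}\rho(x)+\frac{z\cdot\grad\rho}\rho(y)-2\,\frac{(Z(X)-Z(Y))\cdot(X-Y)}{\abs{X-Y}^2}\Big].
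\]
The hypothesis gives $\abs{z\cdot\grad\rho}\le C\eps$ and $\abs{\grad Z}\le C\eps/(1-\abs X^2)$. The function $1-\abs X^2$ is concave, so on the segment from $X$ to $Y$ it is at least $\min(\rho(x),\rho(y))$. Hence the bracket is at most $C\eps/\min(\rho(x),\rho(y))$ in absolute value, and
\[
\abs J\le C\eps\,\frac{\max(\rho(x),\rho(y))}{\abs{1-X\ol Y}^2}\le C\eps\,\frac{1-\abs{X\ol Y}^2}{\abs{1-X\ol Y}^2}=\frac{C\eps}{2\pi}\int_{S^1}P(X,\zeta)P(Y,\zeta)\,\abs{d\zeta}.
\]
The last equality is the semigroup property of the Poisson kernel. The double integral is therefore at most $C\eps\norm{\cB\abs\mu}^2_{L^2(S^1)}$, and Lemma~\ref{L:Balayage}(b) completes the proof.
\end{proof}

For $V\in C^\infty([0,T]\times\Gamma)$ and $\delta\le\delta_0$, let $S(t)$ be the set of $s_0\in\Gamma$ within distance $\delta$ of the support of $V(t,\cdot)$, and define
\[
M_{V,\delta}(t)=\int_{S(t)}\min_\pm\norm{\omega_\pm(t)}^2_{L^2(Q_\delta(s_0))}\,ds_0.
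\]
The minimizing sign may depend on $s_0$ and on $t$. Thus $M_{V,\delta}$ measures the extent to which both signs of vorticity are present in a single box of size $\delta$ at a single time.

\begin{prop}\label{P:Log}
There is a constant $C_V$ such that for all $\delta\in[e^2\nu,\delta_0]$ and $t\le T$,
\[
\abs{F_V(t)}\le\frac{C_V}{\log(\delta/\nu)}\Big(1+\int_0^t\Big(\frac1\delta\norm u^2_{L^2(\Gamma_\delta)}+M_{V,\delta}\Big)dt'\Big).
\]
\end{prop}
\begin{proof}
Constants in this proof may depend on $V$. We use \eqref{e:Corrector} with
\[
a=\nu,\qquad L=\tfrac12\log(\delta/\nu),\qquad\text{so that}\quad h=\delta e^{-L}.
\]
By \eqref{e:Energy}, the terms of \eqref{e:Drag} not containing $\grad z_V$ are at most $Ch^{1/2}\le C/L$. By \eqref{e:Profile}, $\norm{\grad z_V}^2\le C/(L^2\nu)+Ch$, so the viscous term is also at most $C/L$.

For the nonlinear term, fix a time. Choose $k\in C_c^\infty(-\frac12,\frac12)$ with integral one, and let $z_{s_0}$ be the corrector of the function $V(s)k((s-s_0)/\delta)$. Then
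\[
z_V=\frac1\delta\int_{S(t)}z_{s_0}\,ds_0,
\]
and $z_{s_0}$ is supported in $\ol{Q_{\delta/2}(s_0)}\cap\{d\le h\}$. There, by \eqref{e:Profile},
\[
d\abs{z_{s_0}}+d\abs{\grad z_{s_0}}+\abs{z_{s_0}\cdot\grad d}\le C\Big(\frac1L+\frac h\delta\Big)\le\frac CL.
\]

Write $Q=Q_\delta(s_0)$. Choose $\chi\in C^\infty(\ol\Omega)$ with values in $[0,1]$, equal to $1$ on $Q_{\delta/2}(s_0)$ and to $0$ on $\Omega\setminus Q$, with $\abs{\grad^j\chi}\le C\delta^{-j}$ for $j=1,2$. The function $\phi=\chi\psi$ vanishes on $\Gamma$ together with its gradient, and $\grad^\perp\phi=u$ on the support of $z_{s_0}$. Moreover,
\[
\Delta\phi=\chi\omega+r,\qquad r=2\grad\chi\cdot\grad\psi+\psi\Delta\chi.
\]
Poincar\'e's inequality along the normals gives $\norm r\le C\delta^{-1}\norm u_{L^2(Q)}$. Since $(\Delta\phi)_\pm\le\chi\omega_\pm+\abs r$, Lemmas~\ref{L:Flux} and~\ref{L:Balayage}(a) yield
\[
\Big|\int_\Omega u\otimes u:\grad z_{s_0}\Big|\le\frac CL\Big(\delta\min_\pm\norm{\omega_\pm}^2_{L^2(Q)}+\frac1\delta\norm u^2_{L^2(Q)}\Big).
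\]
Now divide by $\delta$ and integrate in $s_0$ and in time, using
\begin{equation}\label{e:Fubini}
\int_\Gamma\int_{Q_\delta(s_0)}\abs\mu\,dx\,ds_0=2\delta\int_{\Gamma_\delta}\abs\mu\,dx.\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorems \ref{T:NoBackFlow} and \ref{T:Layer}}\label{S:Proofs}

\begin{proof}[Proof of Theorem~\ref{T:NoBackFlow}]
Let $\Lambda=\log(1/\nu)$. The maximum principle (Lemma~\ref{L:Max}) gives $\omega\le C\Lambda$ throughout $(0,T]\times\Omega$. Take $\delta=\delta_0/\Lambda$, so that $\log(\delta/\nu)\ge\Lambda/2$ for small $\nu$. Then
\[
M_{U,\delta}\le C\delta^2\Lambda^2\le C,\qquad\frac1\delta\norm u^2_{L^2(\Gamma_\delta)}\le C+C\Lambda\norm{u-\ol u}^2.
\]
By Proposition~\ref{P:Log},
\[
F_U(t)\le\frac C\Lambda+C\int_0^t\norm{u-\ol u}^2.
\]
The theorem follows from \eqref{e:Relative} and Gronwall's inequality. The argument for $-\omega$ is identical.
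\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Layer}]
Assume \eqref{e:LayerCond} and let $V\in C_c^\infty(O)$. Condition \eqref{e:LayerCond} is preserved when $\delta$ is multiplied by a constant less than one. So we may suppose that on each box $Q_\delta(s_0)$ with $s_0\in S(t)$ the function $U(t,\cdot)$ has one sign and satisfies $\abs U\ge\kappa$, where $\kappa>0$ depends only on $V$. On such a box one of $\omega_+$, $\omega_-$ is bounded by $(U\omega)_+/\kappa$. By \eqref{e:Fubini},
\[
M_{V,\delta}\le2\kappa^{-2}\delta\norm{(U\omega)_+}^2_{L^2(\Gamma_\delta)}.
\]
Proposition~\ref{P:Log} gives $\sup_t\abs{F_V}\to0$, and Lemma~\ref{L:Reduce} applies.

Conversely, if the limit holds then $\cE\to0$ by Theorem~\ref{T:Kato}. Let $\delta=\nu\min(\cE^{-1},\nu^{-1/2})$. By Poincar\'e's inequality, the left side of \eqref{e:LayerCond} is at most $C\delta\int_0^T\norm{\grad u}^2\le C$, while $\delta/\nu\to\infty$.

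The last assertion follows from \eqref{e:Energy} on taking $\delta$ constant.
\end{proof}

\section{Bounded flows}\label{S:Bounded}

\noindent From now on we work with $W=\nu\omega$, which satisfies
\[
\prt_tW+u\cdot\grad W-\nu\Delta W=\nu\curl f.
\]
Let $\beta$ have a locally Lipschitz derivative. Let $\Psi$ be smooth, vanish near $t=0$, and satisfy $\prt_n\Psi=0$ on $\Gamma$. Multiplying by $\Psi\beta'(W)$ and using \eqref{e:Wall},
\begin{equation}\label{e:Casimir}
\begin{split}
\int_\Omega\Psi\beta(W)\Big|_{t=T}&+\nu\iint\Psi\beta''(W)\abs{\grad W}^2
=\iint\beta(W)(\prt_t+u\cdot\grad+\nu\Delta)\Psi\\
&+\nu\iint\Psi\beta'(W)\curl f+\nu\int_0^T\!\int_\Gamma\Psi\beta'(W)(\prt_sp-f\cdot\tau),
\end{split}
\end{equation}
where $\iint$ denotes the integral over $(0,T)\times\Omega$.

In the rest of this section $\abs u\le A$. By Lemma~\ref{L:Reg}, for each $t_0>0$,
\begin{gather}
\int_{t_0}^T\!\int_\Omega\big(W^2+W^4+\nu^2\abs{\grad W}^2\big)\le C\nu,\qquad\int_{t_0}^T\!\int_\Gamma\abs W^3\le C,\label{e:RegW}\\
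\nu\int_{t_0}^T\norm{\grad p}^2+\nu^2\int_{t_0}^T\!\int_\Gamma\abs{\prt_sp}^2\le C.\label{e:RegP}
\end{gather}
To obtain the vanishing viscosity limit it is enough to show that
\begin{equation}\label{e:Goal}
\int_0^TM_{V,R\nu}\,dt\to0\quad\text{for every }V\in C^\infty_c(O)\text{ and every }R\ge e^2.
\end{equation}
Indeed, Proposition~\ref{P:Log} with $\delta=R\nu$ then gives
\[
\limsup_{\nu\to0}\,\sup_t\abs{F_V}\le\frac{C_V(1+A^2)}{\log R}.
\]
Letting $R\to\infty$, we can apply Lemma~\ref{L:Reduce}.

\begin{proof}[Proof of Theorem~\ref{T:Bounded}(i)]
Suppose the limit holds. The trace inequality and \eqref{e:RegW} give
\[
\int_{t_0}^T\!\int_\Gamma W^2\le C(\nu\cE)^{1/2}\nu^{-1/2}\to0
\]
for each $t_0>0$. So $(UW)_+\to0$ in measure.

Conversely, suppose that $(UW)_+\to0$ in measure. Splitting $V$ into two parts, we may assume that it is supported in $O\cap\{U>0\}$; the other case is the same with $W_-$ in place of $W_+$. Choose $\eta\in C_c^\infty(O\cap\{U>0\})$ with values in $[0,1]$, equal to $1$ near the support of $V$. By the $L^3$ bound in \eqref{e:RegW},
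\[
b_\nu:=\int_0^T\!\int_\Gamma\eta^2W_+^2\to0.
\]
Apply \eqref{e:Casimir} with $\beta(W)=W_+^2/2$ and $\Psi=\eta^2\chi(d)$, where $\chi\ge0$ is a fixed cutoff equal to $1$ near zero. By \eqref{e:RegW} and \eqref{e:RegP},
\[
\nu\iint\Psi\abs{\grad W_+}^2\le C\nu+Cb_\nu^{1/2}\to0.
\]
Using \eqref{e:Fubini} and then integrating $W_+$ along the normals, we find for small $\nu$ that
\[
\int_0^TM_{V,R\nu}\le\frac{2R}\nu\int_0^T\!\int_{\Gamma_{R\nu}}\eta^2W_+^2\le CR^2b_\nu+CR^3\nu\iint\Psi\abs{\grad W_+}^2\to0.
\]
This is \eqref{e:Goal}.
\end{proof}

For part (ii) we first show that little vorticity is annihilated on the level set $\{W=0\}$. A logarithmic estimate in the manner of Moser \cite{Mos} then shows that the two signs cannot share a box.

\begin{proof}[Proof of Theorem~\ref{T:Bounded}(ii)]
Fix $V$ and $R$. Let $I\subset(0,T)$ be a compact interval containing the time support of $V$, and choose $\eta\in C_c^\infty(0,T)$ with $0\le\eta\le1$ and $\eta=1$ on $I$.

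\emph{Step 1.} We claim that
\begin{equation}\label{e:SignFlux}
\nu\int_0^T\eta\,\Big|\int_\Gamma\sgn(W)\,\prt_sp\Big|\,dt\to0.
\end{equation}
At a fixed time, and for $\ell\le\delta_0$, define $b$ on $\Gamma$ to be $\sgn W$ times the minimum of $1$ and $\ell^{-1}$ times the distance to the set of separation points. Then $\abs{\prt_sb}\le1/\ell$, and $b=\sgn W$ outside a set of length at most $\min(2\ell N_\nu,\abs\Gamma)$. The extension $\tilde b=b(s)(1-d/\ell)_+$ satisfies $\norm{\grad\tilde b}\le C\ell^{-1/2}$, and by Stokes' theorem $\int_\Gamma b\,\prt_sp=\int_\Omega\grad^\perp\tilde b\cdot\grad p$. Hence
\[
\Big|\int_\Gamma\sgn(W)\,\prt_sp\Big|\le C\ell^{-1/2}\norm{\grad p}+C\min(\ell N_\nu,1)^{1/2}\norm{\prt_sp}_{L^2(\Gamma)}.
\]
Take $\ell=\lambda\nu$. By \eqref{e:RegP}, the left side of \eqref{e:SignFlux} is at most
\[
C\lambda^{-1/2}+C\Big(\int_0^T\min(\lambda\nu N_\nu,1)\,dt\Big)^{1/2}.
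\]
Letting $\nu\to0$ and then $\lambda\to\infty$ proves the claim.

Put $j_\sigma(W)=(W^2+\sigma^2)^{1/2}$. Applying \eqref{e:Casimir} with $\beta=j_\sigma$ and $\Psi=\eta$, and using \eqref{e:SignFlux} and $\iint\abs W\le C\nu^{1/2}$, we obtain
\begin{equation}\label{e:ZeroLevel}
m_\nu:=\limsup_{\sigma\to0}\,\nu\iint\eta\,j_\sigma''(W)\abs{\grad W}^2\to0\quad\text{as }\nu\to0.
\end{equation}

\emph{Step 2.} Let $0<\eps<1/e$ and $0<\kappa<1$. The function
\[
\Theta(W)=\abs W/\eps-\log(1+\abs W/\eps)
\]
is $C^2$, with $\abs{\Theta'}\le1/\eps$ and $\Theta''=(\eps+\abs W)^{-2}$. Let $\Psi=\eta(t)\chi(d/(\kappa\nu))$, where now $\chi$ takes values in $[0,1]$, vanishes near zero, and equals $1$ on $[1,\infty)$. Since $u$ is bounded,
\[
\abs{(\prt_t+u\cdot\grad+\nu\Delta)\Psi}\le C+C_\kappa\nu^{-1}1_{\Gamma_{\kappa\nu}}.
\]
Apply \eqref{e:Casimir} with $\beta=j_\sigma/\eps-\Theta$, and let $\sigma\to0$, so that $\beta(W)\to\log(1+\abs W/\eps)$. There is no boundary term, and we get
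\[
\nu\iint\frac{\Psi\abs{\grad W}^2}{(\eps+\abs W)^2}\le\frac{m_\nu+C\nu}\eps+\iint\big(C+C_\kappa\nu^{-1}1_{\Gamma_{\kappa\nu}}\big)\log\Big(1+\frac{\abs W}\eps\Big).
\]
The logarithm is bounded both by $\abs W/\eps$ and by $\log(1/\eps)+\abs W$, and $\int_0^T\int_{\Gamma_\nu}\abs W\le C\nu$ by \eqref{e:Energy}. So by \eqref{e:ZeroLevel} the upper limit of the right side as $\nu\to0$ is at most $C_\kappa\log(1/\eps)$. In terms of the function
\[
\Sigma=\sgn(W)\,\frac{\log(1+\abs W/\eps)}{\log(1/\eps)},
\]
this says that
\begin{equation}\label{e:Sigma}
\limsup_{\nu\to0}\,\nu\int_I\int_{\{d>\kappa\nu\}}\abs{\grad\Sigma}^2\le\frac{C_\kappa}{\log(1/\eps)}.
\end{equation}

\emph{Step 3.} Fix $t\in I$ and $s_0$. Let $Q=Q_{R\nu}(s_0)$ and $Q'=Q\cap\{d>\kappa\nu\}$. On the sets $E_\pm=\{x\in Q':\pm W\ge\sqrt\eps\}$ we have $\pm\Sigma\ge1/2$. Choose the sign opposite to that of the mean of $\Sigma$ over $Q'$. For this sign, Poincar\'e's inequality gives
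\[
\abs{E_\pm}\le C_R\nu^2\int_{Q'}\abs{\grad\Sigma}^2.
\]
Also $\abs{Q\setminus Q'}\le C_R\kappa\nu^2$, and $W_\pm^2\le\eps$ on $Q'\setminus E_\pm$. Therefore
\[
\min_\pm\int_QW_\pm^2\le C_R\eps\nu^2+C_R\nu\Big(\kappa+\int_{Q'}\abs{\grad\Sigma}^2\Big)^{1/2}\Big(\int_QW^4\Big)^{1/2}.
\]
Divide by $\nu^2$ and integrate in $s_0$ and $t$. By the Cauchy-Schwarz inequality, \eqref{e:Fubini}, \eqref{e:RegW}, and \eqref{e:Sigma},
\[
\limsup_{\nu\to0}\int_0^TM_{V,R\nu}\le C_R\,\eps+C_R\Big(\kappa+\frac{C_\kappa}{\log(1/\eps)}\Big)^{1/2}.
\]
Letting $\eps\to0$ and then $\kappa\to0$ gives \eqref{e:Goal}.
\end{proof}

\section{The pressure on the boundary}\label{S:Pressure}

\noindent We no longer assume that $u$ is bounded. The proof of Theorem~\ref{T:Pressure} rests on a weak-type estimate for the wall stress. An estimate of this type with the same exponent $3/2$, in terms of the dissipation alone, is due to Vasseur and Yang \cite{VY}.

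\begin{proof}[Proof of Theorem~\ref{T:Pressure}]
We may assume that $P:=1+P_\nu$ is finite. Let $t=2^{-j}T$ with $j\ge1$, let $\sigma>0$, and let $W_\sigma=\max(-\sigma,\min(W,\sigma))$. Apply \eqref{e:Casimir} with $\beta(0)=0$ and $\beta'(W)=W_\sigma$, and with a function $\Psi$ of time alone that increases from $0$ at $t/2$ to $1$ at $t$. Since $0\le\beta(W)\le W^2/2$ and $\iint W^2\le\nu\cE$,
\[
\int_t^{2t}\norm{\grad W_\sigma}^2\le C\Big(\frac\cE t+\sigma P\Big).
\]
Let $m(\sigma)$ be the measure of the subset of $[t,2t]\times\Gamma$ on which $\abs W>\sigma$. The trace inequality applied to $W_\sigma$ gives
\[
\sigma^2m(\sigma)\le C(\nu\cE)^{1/2}\Big(\frac\cE t+\sigma P\Big)^{1/2}+C\nu\cE.
\]
Since also $m(\sigma)\le Ct$, and $\nu t\le T$,
\[
m(\sigma)\le C\min\big(t,(\nu P\cE)^{1/2}\sigma^{-3/2}\big)+C\min\big(t,(\nu/t)^{1/2}\cE\sigma^{-2}\big).
\]
Integrating in $\sigma$,
\[
\int_t^{2t}\!\int_\Gamma\abs W\le Ct^{1/3}(\nu P\cE)^{1/3}+Ct^{1/4}\nu^{1/4}\cE^{1/2}.
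\]
Summing over $j$ bounds $\sup\abs{F_U}$. Then \eqref{e:Relative} and Gronwall's inequality give
\[
\cE\le C\norm{u^0_\nu-\ol u^0}^2+C\nu+C(\nu P)^{1/3}\cE^{1/3}+C\nu^{1/4}\cE^{1/2},
\]
and the theorem follows from Young's inequality.
\end{proof}

\section{Interpretation in terms of length scales}\label{S:Scales}

\noindent The conditions in \cite{K09} locate a failure of the vanishing viscosity limit at wavelengths comparable to $\nu$. Theorem~\ref{T:Bounded} describes what a bounded flow must look like at that scale. The wall stress has to reverse direction, with a strength independent of $\nu$, on a set of points and times whose measure does not shrink to zero. The average spacing of the separation points has to be $O(\nu)$. Separation on the Prandtl scale, where the reversed vorticity is of order $\nu^{-1/2}$, cannot by itself cause failure. Neither can any succession of sublayers that stops short of the scale $\nu$.

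Proposition~\ref{P:Log} gives information on the larger scales. A drag that does not vanish with $\nu$ must be passed outward through each of the roughly $\log(\delta/\nu)$ octaves between $\nu$ and $\delta$, and each octave needs its own share of vorticity. When the vorticity has one sign, the total available is fixed by the slip velocity, so the drag is at most $C/\log(1/\nu)$. This resembles the logarithmic friction law of Prandtl and von K\'arm\'an, in which the logarithm is squared. We do not know whether the rate in Theorem~\ref{T:NoBackFlow} is optimal.

We also do not know whether the bound on the velocity can be removed from Theorem~\ref{T:Bounded}. Apart from supplying Lemma~\ref{L:Reg} and controlling the transport terms, its role is to rule out a jet along the wall whose mean square speed at distance $\delta$ grows like $\log(\delta/\nu)$ or faster. All of our arguments use the scalar nature of the vorticity, and they say nothing about three dimensions.

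\appendix

\section{Bounds on the solution}\label{S:Appendix}

\noindent The first lemma needs a proof only because $u_\nu^0$ need not vanish on $\Gamma$.

\begin{lemma}\label{L:Max}
If $\omega\le K$ on $(0,T]\times\Gamma$ and $\curl u_\nu^0\le K$ as a distribution in $\Omega$, then $\omega\le K+t\norm{\curl f}_{L^\infty}$ on $(0,T]\times\Omega$.
\end{lemma}
\begin{proof}
Here $\nu$ is fixed. Let $\theta=\omega-K-t\norm{\curl f}_{L^\infty}$, so that $\prt_t\theta+u\cdot\grad\theta-\nu\Delta\theta\le0$. Given $0\le k\in C_c^\infty((0,T)\times\Omega)$, solve
\[
\prt_t\phi+u\cdot\grad\phi+\nu\Delta\phi=-k,\qquad\phi|_\Gamma=0,\qquad\phi(T)=0
\]
backward in time. The solution is smooth for $t>0$, with $\phi\ge0$ and $\prt_n\phi\le0$ on $\Gamma$. Multiplying by $\Delta\phi$ and using Ladyzhenskaya's inequality,
\[
-\frac d{dt}\norm{\grad\phi}^2\le c(\nu)\big((1+\norm u_{L^4}^4)\norm{\grad\phi}^2+\norm k^2\big).
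\]
As $u\in L^4((0,T)\times\Omega)$, the function $\phi(t)$ stays bounded in $H^1_0$ as $t\to0$. Since $\theta\le0$ on $\Gamma$,
\[
\int_t^T\!\int_\Omega\theta k\le\int_\Omega\theta(t)\phi(t)\le-\int_\Omega u(t)\cdot\grad^\perp\phi(t)-K\int_\Omega\phi(t)\le\norm{u(t)-u_\nu^0}\,\norm{\grad\phi(t)}.
\]
The last step uses the hypothesis on $\curl u^0_\nu$. The right side tends to zero with $t$. Since $k$ is arbitrary, $\theta\le0$.
\end{proof}

\begin{lemma}\label{L:Reg}
If $\abs u\le A$, then \eqref{e:RegW} and \eqref{e:RegP} hold for each $t_0>0$, with $C$ depending on $A$ and $t_0$.
\end{lemma}
\begin{proof}
Let $v=\prt_tu$. Multiply $(NS)$ by $v$, and multiply its time derivative by $v$. Using $\int(v\cdot\grad u)\cdot v=-\int(v\cdot\grad v)\cdot u$ in the second case, we obtain
\[
\norm v^2+\nu\frac d{dt}\norm{\grad u}^2\le C(1+\norm{\grad u}^2),\qquad\frac d{dt}\norm v^2+\nu\norm{\grad v}^2\le C\Big(1+\frac{\norm v^2}\nu\Big).
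\]
Multiplying these by cutoffs in time and using \eqref{e:Energy} gives
\[
\int_{t_0/2}^T\norm v^2\le C\nu^{-1},\qquad\int_{t_0}^T\norm{\grad v}^2\le C\nu^{-3}.
\]
The regularity theorem for the steady Stokes problem (see \cite[Chapter~I]{Temam}) states that
\[
\nu\norm u_{H^{j+2}}+\norm{\grad p}_{H^j}\le C\norm{f-v-u\cdot\grad u}_{H^j},\qquad j=0,1.
\]
By the Gagliardo-Nirenberg inequality, $\norm{\grad u}_{L^4}^2\le CA\norm u_{H^2}$, and hence $\norm{u\cdot\grad u}_{H^1}\le CA\norm u_{H^2}$. Taking $j=0$ and then $j=1$, we find that
\[
\int_{t_0}^T\Big(\nu^3\norm u_{H^2}^2+\nu^3\norm{\grad u}_{L^4}^4+\nu\norm{\grad p}^2+\nu^3\norm{\grad p}_{H^1}^2\Big)dt\le C.
\]
This gives the interior bounds. The bounds on $\Gamma$ follow from the trace inequalities
\[
\int_\Gamma\abs{\grad p}^2\le C\norm{\grad p}\norm{\grad p}_{H^1},\qquad\int_\Gamma\abs W^3\le C\norm W_{L^4}^2\norm W_{H^1}.\qedhere
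\]
\end{proof}

\end{document}
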